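\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\mu^s}
\newcommand{\CE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathbf H}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathfrak M}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Semilinear fractional Hardy equations with measures]
{Semilinear fractional Hardy equations with measures:\\ a reduction to integrable data}
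\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Chen, Gkikas and Nguyen for the equation $(-\Delta)^su+\mu|x|^{-2s}u+g(u)=\nu+\ell\delta_0$ in a bounded domain. Subtracting a sum of truncated Riesz potentials from the unknown replaces the measure $\nu$ by an integrable function. The resulting problem is solved by convex minimization and $L^1$ contraction. One argument covers all cases, including the critical Hardy constant, and the data may have any sign.

\bigskip
\noindent{\footnotesize Key words: \textit{Fractional Hardy operator; Absorption; Measure data; Riesz potential.}}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $N\ge2$ and $s\in(0,1)$. The fractional Hardy operator with coupling constant $\mu$ is
\[
\CL:=(-\Delta)^s+\frac{\mu}{|x|^{2s}},\qquad
(-\Delta)^su(x):=C_{N,s}\lim_{\delta\to0^+}\int_{|x-y|>\delta}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
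\]
where $C_{N,s}>0$ is chosen so that $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We always take
\[
\mu\ge\mu_0:=-2^{2s}\,\Gamma^2\big(\tfrac{N+2s}4\big)\big/\Gamma^2\big(\tfrac{N-2s}4\big).
\]
This note concerns the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
\CL u+g(u)&=\nu+\ell\delta_0&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega$ is a bounded domain with $0\in\Omega$, $\nu$ is a Radon measure on $\Omega^*:=\Omega\setminus\{0\}$, $\ell\in\R$, and $g:\R\to\R$ is continuous and nondecreasing with $g(0)=0$.

\subsection{Review of earlier work}
For the Laplacian, B\'enilan and Brezis \cite{BB} solved absorption problems with arbitrary bounded measures under an integral condition on $g$, and Baras and Pierre \cite{BP} treated supercritical powers. Chen and V\'eron extended the subcritical theory to $(-\Delta)^s$ in \cite{CV1} and to $-\Delta+\mu|x|^{-2}$ in \cite{CV2}. For other nonlocal operators, see \cite{KR,K,HN,DK}.

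Chen and Weth \cite{CW} constructed the fundamental solution of $\CL$ with pole at the origin. Chen, Gkikas and Nguyen developed the linear theory with measures in \cite{CGN1}, and solved \eqref{P} in \cite[Theorems 1.3--1.7]{CGN2}. Theirs is the only earlier proof known to us. To handle $\nu$, they establish a Marcinkiewicz estimate for the solution of $\CL u=\nu$. This requires Hardy--Sobolev inequalities and a pointwise bound at the origin, which they obtain by a weighted De Giorgi iteration modelled on \cite{DKP,KMS}. To handle $\ell\delta_0$, they use monotone operators in perforated domains and a uniqueness theorem from \cite{CW}. The general case follows by successively removing a truncation of $g$, a mollification of $\nu$ and a cut-off of $\nu$.

Our starting point is a different known principle: a measure is an admissible datum for $Lu+g(u)$ if it has the form $f+LW$ with $f$ and $g(W)$ integrable. It goes back to Gallou\"et and Morel \cite{GM} and to \cite{BP}. It characterizes the admissible data for the Laplacian (Brezis, Marcus and Ponce \cite{BMP}) and for Dirichlet operators (Klimsiak \cite{K}). What we add is a direct construction of $W$ for $L=\CL$ from the Riesz kernel alone. We prove the version of the principle that we need.

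\subsection{Setting, weak solutions and main result}
By \cite[Proposition 1.2]{CW}, there are exponents $\tau_\pm=\tau_\pm(s,\mu)$ such that
\begin{equation}\label{tau}
-N<\tau_-\le\tfrac{2s-N}2\le\tau_+<2s,\qquad \tau_++\tau_-=2s-N,\qquad
\CL|x|^{\tau_+}=0\ \text{ for }x\ne0,
\end{equation}
and $\mu\mapsto\tau_+(s,\mu)$ is an increasing bijection from $[\mu_0,\infty)$ onto $[\frac{2s-N}2,2s)$. Put $\rho(x):=|x|^{\tau_+}$, and let $m$ be the finite measure $\rho\,dx$ on $\Omega$. We write $\MM$ for the space of signed Radon measures $\nu$ on $\Omega^*$ with
\[
\|\nu\|:=\int_{\Omega^*}\rho\,d|\nu|<\infty .
\]
The dual operator $A$, denoted by $(-\Delta)^s_{\tau_+}$ in \cite{CGN1,CGN2}, and its energy form are
\begin{gather*}
Av:=\lim_{\delta\to0^+}A_\delta v,\qquad
A_\delta v(x):=C_{N,s}\int_{|x-y|>\delta}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,\rho(y)\,dy,\\
\CE(v,w):=\frac{C_{N,s}}2\int_{\R^N}\int_{\R^N}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,\rho(x)\rho(y)\,dx\,dy .
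\end{gather*}
This is the form in the ground state representation of \cite{FLS}. Set $[v]:=\CE(v,v)^{1/2}$. It is finite for compactly supported Lipschitz functions, since $\rho\in L^2_\loc(\R^N)$ and $\tau_+<2s$. The Hilbert space $\HH=H^s_0(\Omega;|x|^{\tau_+})$ is the closure of $C_c^\infty(\Omega)$ in the norm $[\,\cdot\,]$. Its elements vanish outside $\Omega$.

The following two definitions are those of \cite{CGN2}, in shorter notation.

\begin{definition}\label{def:X}
The space $\XX$ of test functions consists of all $\psi\in\HH$ such that
\begin{itemize}
\item[(a)] $A\psi$ exists a.e.\ in $\Omega^*$, and $|x|^bA\psi$ is bounded there for some $b<2s-\tau_+$;
\item[(b)] on each compact subset of $\Omega^*$, the functions $|A_\delta\psi|$ with $\delta$ small have a common integrable majorant.
\end{itemize}
We also set $\YY:=\bigcap_{b<2s-\tau_+}L^1(\Omega;|x|^{-b})$.
\end{definition}

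Test functions are bounded and have a version which is continuous in $\Omega^*$ (see Section~\ref{sec:lin}). This is the version that is integrated against measures.

The Dirac mass enters through the fundamental solution $\Phi=\Phi^\Omega_{s,\mu}$ of $\CL$ in $\Omega$. It is constructed in \cite[Theorem 4.14]{CW}; see \cite[Section 1.2]{CGN1} for domains with the exterior ball condition. As in \cite{CGN2} we assume this condition, but only so that $\Phi$ is defined. The one property of $\Phi$ that we use is that, in $\Omega^*$,
\begin{equation}\label{Phi}
|\Phi(x)|\le
\begin{cases}
C|x|^{\tau_-}&\text{if }\mu>\mu_0,\\
C|x|^{\tau_-}\big(1+\big|\ln|x|\big|\big)&\text{if }\mu=\mu_0 .
\end{cases}
\end{equation}
In particular $\Phi\in\YY$, by \eqref{tau}.

\begin{definition}\label{def:sol}
Let $\nu\in\MM$ and $\ell\in\R$. A \emph{weak solution} of \eqref{P} is a function $u\in\YY$ such that $g(u)\in L^1(m)$ and
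\begin{equation}\label{weak}
\int_\Omega uA\psi\,dx+\int_\Omega g(u)\psi\,dm=\int_{\Omega^*}\psi\rho\,d\nu+\ell\int_\Omega\Phi A\psi\,dx\qquad\forall\psi\in\XX .
\end{equation}
\end{definition}

For $t\ge0$ let $\bar g(t):=g(t)-g(-t)$. This function is continuous and nondecreasing, $\bar g(0)=0$, and $|g(t)|\le\bar g(|t|)$ for all $t\in\R$. Define
\begin{gather*}
\Lambda_{g,q}:=\int_1^\infty\bar g(t)\,t^{-1-q}\,dt,\qquad
\tilde\Lambda_{g,q}:=\int_1^\infty\bar g(t\ln t)\,t^{-1-q}\,dt,\\
p:=\frac N{N-2s},\qquad p_0:=\frac{N+\tau_+}{-\tau_-}.
\end{gather*}

\begin{theorem}\label{main}
Let $\mu\ge\mu_0$, $\nu\in\MM$ and $\ell\in\R$. Assume the following.
\begin{itemize}
\item[$(\mathbf g_1)$] If $\nu\ne0$, then $\Lambda_{g,p}<\infty$.
\item[$(\mathbf g_2)$] If $\ell\ne0$, then $\Lambda_{g,p_0}<\infty$ when $\mu>\mu_0$, and $\tilde\Lambda_{g,p_0}<\infty$ when $\mu=\mu_0$.
\end{itemize}
Then \eqref{P} has exactly one weak solution $u$. If $\ell=0$, then for every $b<2s-\tau_+$,
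\begin{equation}\label{apriori}
\|u\|_{L^1(\Omega;|x|^{-b})}+\|g(u)\|_{L^1(m)}\le C(N,\Omega,s,\mu,b)\,\|\nu\| .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains all five main theorems of \cite{CGN2}. The case $\ell=0$ is Theorem 1.3 there. The case $\nu=0$ gives Theorems 1.4 and 1.5, since $p_0=\frac{N+2s}{N-2s}$ when $\mu=\mu_0$. (The exponent in Theorem 1.4 is misprinted as $-p_0$.) The hypothesis $\Lambda_{g,\min\{p,p_0\}}<\infty$ of Theorem 1.6, where $\mu>\mu_0$, implies $(\mathbf g_1)$ and $(\mathbf g_2)$. So does the hypothesis $\Lambda_{g,p}<\infty$ of Theorem 1.7, where $\mu=\mu_0$. Indeed, in that case $p_0>p$, and the monotonicity of $\bar g$ always gives
\begin{equation}\label{growth}
\bar g(t)\le p\,\Lambda_{g,p}\,t^{p}\qquad\text{for }t\ge1 .
\end{equation}
The last two theorems also assume $\nu\ge0$ and $\ell\ge0$, which we do not need.
\end{remark}

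The idea of the proof is as follows. Suppose that $\nu$ has compact support in $\Omega^*$, and let $W$ be its convolution with the Riesz kernel cut off at a small radius $r$. Then $W$ vanishes near the origin, so the Hardy potential is bounded on its support. The error $f=\nu-\CL W$ is a function whose $L^1(m)$ norm is at most $C\|\nu\|$, and $g(W)\to0$ in $L^1(m)$ as $r\to0$. A general $\nu$ is a sum of such pieces, and we choose a radius for each. The function $u-W-\ell\Phi$ must then solve a problem with integrable data. No pointwise or Marcinkiewicz estimate for the solution of $\CL u=\nu$ is needed, nor any Hardy--Sobolev inequality or compact embedding.

Besides textbook facts, we quote only the properties of $\tau_\pm$ and $\Phi$ stated above. In particular, the linear theory, which \cite{CGN2} takes from \cite{CGN1}, is proved here to the extent that we use it.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:lin} contains the linear facts. Section~\ref{sec:L1} treats integrable data, and Section~\ref{sec:dec} decomposes the measure $\nu$. Theorem~\ref{main} is proved in Section~\ref{sec:end}.

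\medskip
\noindent\textbf{Notation.} We write $\DD:=C_c^\infty(\Omega^*)$, $V(x):=\mu|x|^{-2s}$, $B_r:=B_r(0)$ and $\sign0:=0$. The norm of $L^1(m)$ is $\|\cdot\|_1$. We fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$, and put $\chi_t:=\chi(\cdot/t)$. Constants $C$ depend only on $N,\Omega,s,\mu$, and constants $C_b$ may also depend on $b$.

\section{Preliminaries}\label{sec:lin}

The density of $\DD$ in $\HH$, the regularity of test functions and the solvability of the Poisson problem are due to \cite{CGN1}. We give short direct proofs.

\subsection{The dual problem}
Since $\CL\rho=0$, we have the pointwise identity
\begin{equation}\label{conj}
Av=\CL(\rho v)-v\,\CL\rho=\CL(\rho v)
\end{equation}
at every $x\neq0$ near which $v$ is smooth, provided that $\rho v\,(1+|x|)^{-N-2s}$ is integrable.

Suppose that $[v]<\infty$ and $A_\delta v\to Av$ in $L^1_\loc(\Omega^*)$. Symmetrizing the double integral over $\{|x-y|>\delta\}$ and letting $\delta\to0$, we obtain
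\begin{equation}\label{ibp}
\CE(v,\xi)=\int_\Omega\xi Av\,dm\qquad\forall\xi\in\DD .
\end{equation}
This applies to every $v\in\XX$, by dominated convergence. It also applies to every bounded $v$ with $[v]<\infty$ which is smooth in $\Omega^*$, because then $A_\delta v\to Av$ locally uniformly in $\Omega^*$ by Taylor's formula.

\begin{lemma}\label{lem:H}
$(i)$ The space $\HH$ embeds continuously in $L^2(m)$, and $\DD$ is dense in $\HH$.

$(ii)$ Let $v\in\HH$, and let $z\ge0$ be smooth in $\R^N\setminus\{0\}$ with $[z]<\infty$ (for instance, a constant). Then $(v-z)^+$ is a limit in $\HH$ of nonnegative functions from $\DD$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Restricting $y$ in the integral $\CE(v,v)$ to a fixed ball outside $\overline\Omega$ gives $\int_\Omega v^2dm\le C[v]^2$ for $v\in\HH$. Hence a sequence which is bounded in $\HH$ and converges in $L^2(m)$ converges weakly in $\HH$. Its limit therefore lies in every closed convex subset of $\HH$ containing the sequence. We use this remark for both approximations.

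(i) By scaling,
\begin{equation}\label{scale}
[\chi_t]^2=t^{N-2s+2\tau_+}[\chi]^2,\qquad\text{and }N-2s+2\tau_+\ge0 .
\end{equation}
So for $\xi\in C_c^\infty(\Omega)$, the functions $(1-\chi_t)\xi\in\DD$ stay bounded in $\HH$ and tend to $\xi$ in $L^2(m)$ as $t\to0$.

(ii) Take $v_n\in\DD$ with $v_n\to v$ in $\HH$. Each $(v_n-z)^+$ is Lipschitz with compact support in $\Omega^*$, so by mollification it lies in the closure of $\{\xi\in\DD:\xi\ge0\}$. These functions have norm at most $[v_n]+[z]$ and tend to $(v-z)^+$ in $L^2(m)$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $b<2s-\tau_+$.

$(i)$ For $v\in\HH$ we have $\int_\Omega|v|\,|x|^{-b}dm\le C_b[v]$. In particular $\rho v\in\YY$.

$(ii)$ If $F$ is measurable and $|F|\le M|x|^{-b}$ in $\Omega$, there is a unique $\psi_F\in\HH$ with
\[
\CE(\psi_F,v)=\int_\Omega Fv\,dm\qquad\forall v\in\HH,
\]
and $|\psi_F|\le C_bM$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
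We may assume $b>0$ and $M=1$. We build a barrier from the power $|x|^\alpha$, where $\alpha:=2s-\tau_+-b>0$. Since $\tau_+<\tau_++\alpha<2s$, we have $\tau_++\alpha=\tau_+(s,\mu')$ for some $\mu'>\mu$. Thus \eqref{conj} gives $A|x|^\alpha=-(\mu'-\mu)|x|^{-b}$. For $R>0$ with $\Omega\subset B_{R/4}$, put
\[
z(x):=\int_0^R\chi_t(x)\,t^{\alpha-1}dt=\frac{R^\alpha}\alpha-a|x|^\alpha+e_R(x),
\]
where the constant $a>0$ and the function $e_R$ are given by
\[
a|x|^\alpha=\int_0^\infty(1-\chi_t(x))\,t^{\alpha-1}dt,\qquad e_R(x)=\int_R^\infty(1-\chi_t(x))\,t^{\alpha-1}dt .
\]
The function $z$ is nonnegative, bounded and smooth away from $0$. By \eqref{scale} and Minkowski's inequality, $[z]<\infty$. Since $e_R=0$ in $B_{R/2}$ and $0\le e_R\le a|x|^\alpha$, we have
\[
|Ae_R|\le C_b\int_{|y|>R/2}|y|^{-N-b}dy\le C_bR^{-b}\qquad\text{in }\Omega .
\]
Fixing $R$ large and multiplying $z$ by a constant, we obtain $Az\ge|x|^{-b}$ in $\Omega^*$. By \eqref{ibp}, Lemma~\ref{lem:H}(ii) and Fatou's lemma,
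\begin{equation}\label{barrier}
\int_\Omega\xi\,|x|^{-b}dm\le\CE(z,\xi)\qquad\text{for all }0\le\xi\in\HH .
\end{equation}
The choice $\xi=|v|$ gives (i), and the Riesz representation theorem then gives $\psi_F$. Finally, $\xi:=(\pm\psi_F-z)^+$ belongs to $\HH$, and $[\xi]^2\le\CE(\pm\psi_F-z,\xi)\le0$ by \eqref{barrier}. Hence $|\psi_F|\le z$.
\end{proof}

By \eqref{ibp} and the density of $\DD$, every $\psi\in\XX$ equals $\psi_F$ with $F=A\psi$. Consequently test functions are bounded, and
\begin{equation}\label{test}
\CE(\psi,v)=\int_\Omega\rho v\,A\psi\,dx\qquad\forall\psi\in\XX,\ \forall v\in\HH .
\end{equation}

\subsection{A mean value formula}
Let $I(x)=\kappa|x|^{2s-N}$, with $\kappa=\kappa(N,s)>0$, be the Riesz kernel, so that $(-\Delta)^sI=\delta_0$. Truncating it to obtain a mean value formula is a classical device; compare \cite[Section 2]{S}. Put
\[
K_r:=\chi_rI,\qquad P_r:=(-\Delta)^s\big((1-\chi_r)I\big)=r^{-N}P_1(\cdot/r).
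\]
Both kernels are radial. Like $(1-\chi)I$, the function $P_1$ is smooth and bounded, with bounded derivatives of every order. For $|x|\ge2$ it equals
$-(-\Delta)^sK_1(x)=C_{N,s}\int K_1(y)|x-y|^{-N-2s}dy$. Therefore
\begin{equation}\label{KP}
(-\Delta)^sK_r=\delta_0-P_r,\qquad |P_r(x)|\le\frac{Cr^{2s}}{(r+|x|)^{N+2s}} .
\end{equation}

\begin{lemma}\label{lem:mean}
Let $F$ be as in Lemma~\ref{lem:dual}. Then $\psi_F$ has a version which is continuous in $\Omega^*$, and $\varphi:=\rho\psi_F$ satisfies
\begin{equation}\label{mean}
\varphi=P_r*\varphi+K_r*(F-V\varphi)\qquad\text{everywhere in }\Omega_r:=\{y:\overline{B_r(y)}\subset\Omega^*\}.
\end{equation}
If $F\in\DD$, then $\psi_F\in\XX$ and $A\psi_F=F$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
For $\zeta\in\DD$, the function $A(\zeta/\rho)=\CL\zeta$ is bounded, so $\zeta/\rho\in\XX$. By \eqref{test},
\[
\int_\Omega\varphi\,\CL\zeta\,dx=\CE(\zeta/\rho,\psi_F)=\int_\Omega F\zeta\,dx .
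\]
Take $\zeta=K_r*\eta$ with $\eta\in C_c^\infty(\Omega_r)$. Then $(-\Delta)^s\zeta=\eta-P_r*\eta$, and \eqref{mean} follows a.e.\ in $\Omega_r$. Its right-hand side is continuous there, because $P_r*\varphi$ is smooth and $F-V\varphi$ is locally bounded in $\Omega^*$. As $r$ is arbitrary, the first assertion follows.

By \eqref{KP}, the function $(1+|\xi|^{2s})\widehat{K_r}(\xi)$ is bounded, so convolution with $K_r$ maps the Sobolev space $H^t(\R^N)$ into $H^{t+2s}(\R^N)$. If $F\in\DD$, then by \eqref{mean}, $\varphi\in H^t_\loc(\Omega^*)$ implies $\varphi\in H^{t+2s}_\loc(\Omega^*)$. Starting from $t=0$, we find that the bounded function $\psi_F$ is smooth in $\Omega^*$. It therefore satisfies condition (b) of Definition~\ref{def:X}, and \eqref{ibp} gives $A\psi_F=F$.
\end{proof}

\subsection{The Poisson problem with integrable data}

\begin{proposition}\label{prop:G}
For every $f\in L^1(m)$ there is exactly one $\GG f\in\YY$ such that
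\begin{equation}\label{G}
\int_\Omega\GG f\,A\psi\,dx=\int_\Omega f\psi\,dm\qquad\forall\psi\in\XX .
\end{equation}
The map $\GG$ is linear, and
\begin{gather}
\|\GG f\|_{L^1(\Omega;|x|^{-b})}\le C_b\|f\|_1\qquad\text{for all }b<2s-\tau_+,\label{Gbound}\\
\int_\Omega f\sign(\GG f)\,dm\ge0.\label{accr}
\end{gather}
\end{proposition}

\begin{proof}[\textbf{Proof}]
Uniqueness holds because $A\XX\supset\DD$, by Lemma~\ref{lem:mean}. For bounded $f$, put $\GG f:=\rho\psi_f$. Then \eqref{G} follows from \eqref{test}. With $F:=|x|^{-b}\sign\psi_f$, Lemma~\ref{lem:dual} gives
\[
\int_\Omega|\GG f|\,|x|^{-b}dx=\CE(\psi_F,\psi_f)=\int_\Omega f\psi_F\,dm\le C_b\|f\|_1 .
\]
So $\GG$ extends by continuity to $L^1(m)$, and \eqref{G} and \eqref{Gbound} are preserved.

Let $T_n(t):=\max\{-1,\min\{nt,1\}\}$. For bounded $f$ we have $T_n(\psi_f)\in\HH$ by Lemma~\ref{lem:H}(ii). Since $T_n$ is nondecreasing,
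\[
\int_\Omega f\,T_n(\GG f/\rho)\,dm=\CE(\psi_f,T_n(\psi_f))\ge0 .
\]
By \eqref{Gbound}, the left-hand side is continuous in $f\in L^1(m)$, so it is nonnegative for all such $f$. Letting $n\to\infty$ gives \eqref{accr}.
\end{proof}

\section{The semilinear problem with integrable data}\label{sec:L1}

The next result is a variant of the theorem of Brezis and Strauss \cite{BS}, and the contraction argument is theirs. For nonlinearities depending on $x$, see \cite{GM,KR}. In our application, the function $w$ will carry the singularities created by the measure.

\begin{proposition}\label{prop:L1}
Let $w:\Omega\to\R$ be measurable and $f\in L^1(m)$. There is at most one function $u$ such that
\begin{equation}\label{fix}
g(u)\in L^1(m)\qquad\text{and}\qquad u=w+\GG(f-g(u)).
\end{equation}
If
\begin{equation}\label{adm}
g(w+t\rho)\in L^1(m)\qquad\text{for every }t\in\R,
\end{equation}
then such a function exists, and $\|g(u)-g(w)\|_1\le\|f-g(w)\|_1$.
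\end{proposition}

\begin{proof}[\textbf{Proof}]
\textbf{Step 1: contraction.} Let $u_1,u_2$ solve \eqref{fix} with data $f_1,f_2$. Then $u_1-u_2=\GG(f_1-f_2-g(u_1)+g(u_2))$. By \eqref{accr} and the monotonicity of $g$,
\begin{equation}\label{contr}
\|g(u_1)-g(u_2)\|_1=\int_\Omega(g(u_1)-g(u_2))\sign(u_1-u_2)\,dm\le\|f_1-f_2\|_1 .
\end{equation}
If $f_1=f_2$, then $g(u_1)=g(u_2)$, and hence $u_1=u_2$. From now on we assume \eqref{adm}. Since $w$ solves \eqref{fix} with datum $g(w)$, the stated estimate is a case of \eqref{contr}.

The set of data for which \eqref{fix} is solvable is closed in $L^1(m)$. Indeed, let $f_n\to f$, with solutions $u_n$. By \eqref{contr}, $g(u_n)$ has a limit $\gamma$ in $L^1(m)$. By \eqref{Gbound}, a subsequence of $u_n$ tends a.e.\ to $u:=w+\GG(f-\gamma)$, and so $\gamma=g(u)$. It is therefore enough to solve \eqref{fix} when $f_0:=f-g(w)$ is bounded.

\medskip
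\noindent\textbf{Step 2: minimization.} Put
\[
h(x,t):=g(w(x)+t\rho(x))-g(w(x)),\qquad J(x,t):=\int_0^th(x,t')\,dt' .
\]
We omit the variable $x$. The function $J$ is nonnegative and convex in $t$. By \eqref{adm}, $h(\xi)$ and $J(\xi)$ belong to $L^1(m)$ for every bounded measurable $\xi$. The functional
\[
\mathscr J(v):=\tfrac12[v]^2+\int_\Omega\big(J(v)-f_0v\big)\,dm\in(-\infty,+\infty]
\]
is convex and coercive on $\HH$, lower semicontinuous by Fatou's lemma, and finite at $0$. Hence it has a minimizer $v$, and $J(v)\in L^1(m)$.

Let $\xi\in\HH$ be bounded. As $t$ decreases from $1$ to $0$, the quotient $t^{-1}\big(J(v+t(\xi-v))-J(v)\big)$ decreases from the integrable function $J(\xi)-J(v)$ to $h(v)(\xi-v)$. By minimality and monotone convergence, this limit is integrable and
\begin{equation}\label{vi}
\CE(v,\xi-v)+\int_\Omega(h(v)-f_0)(\xi-v)\,dm\ge0 .
\end{equation}
The case $\xi=0$ shows that $h(v)v\in L^1(m)$. Since $|h(v)|\le h(v)v+h(1)-h(-1)$, also $h(v)\in L^1(m)$. Now replace $\xi$ by $\lambda\xi$ in \eqref{vi}, divide by $|\lambda|$ and let $\lambda\to\pm\infty$. With $u:=w+\rho v$, we obtain $g(u)\in L^1(m)$ and
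\[
\CE(v,\xi)=\int_\Omega(f_0-h(v))\,\xi\,dm=\int_\Omega(f-g(u))\,\xi\,dm .
\]
This holds in particular for all $\xi\in\XX$. Since $\rho v\in\YY$, \eqref{test} and Proposition~\ref{prop:G} give $\rho v=\GG(f-g(u))$, which is \eqref{fix}.
\end{proof}

\section{\texorpdfstring{Decomposition of measures on $\Omega\setminus\{0\}$}{Decomposition of measures away from the origin}}\label{sec:dec}

We now write $\nu$ as $\CL W+f$ in the weak sense.

\begin{proposition}\label{prop:dec}
Assume $\Lambda_{g,p}<\infty$ and let $\nu\in\MM$. There exist $W\in\YY$ and $f\in L^1(m)$ such that
\begin{equation}\label{dec}
\int_{\Omega^*}\psi\rho\,d\nu=\int_\Omega WA\psi\,dx+\int_\Omega f\psi\,dm\qquad\forall\psi\in\XX
\end{equation}
and
\begin{equation}\label{decest}
\int_\Omega\big(|x|^{-2s}|W|+\bar g(2|W|)\big)\,dm\le\|\nu\|,\qquad\|f\|_1\le C\|\nu\| .
\end{equation}
\end{proposition}

\begin{proof}[\textbf{Proof}]
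\textbf{Step 1: compact support.} Let $\sigma\in\MM$ have compact support in $\Omega^*$, so that $M:=|\sigma|(\Omega^*)<\infty$. Fix $r_0>0$ with $\supp\sigma\subset\Omega_{r_0}$. For $0<r\le r_0$, put
\[
W^r:=K_r*\sigma,\qquad f^r:=P_r*\sigma-VW^r\qquad\text{in }\Omega .
\]
Given $\psi\in\XX$, integrate \eqref{mean}, with $F=A\psi$, against $\sigma$. By Fubini's theorem, the result is \eqref{dec} for the triple $(\sigma,W^r,f^r)$. We claim that
\begin{gather}
\|P_r*\sigma\|_1\le C\|\sigma\|,\label{claim1}\\
\lim_{r\to0}\int_\Omega\big(|x|^{-2s}|W^r|+\bar g(\lambda|W^r|)\big)\,dm=0\qquad\text{for every }\lambda>0.\label{claim2}
\end{gather}

Let $y\in\supp\sigma$, so that $r<|y|$. We have $\rho(x)\le C\rho(y)$ when $|x-y|\le|y|/2$. Using \eqref{KP}, scaling and $-N<\tau_+<2s$, we get
\begin{align*}
\int_{\R^N}|P_r(x-y)|\rho(x)\,dx
&\le C\rho(y)+Cr^{2s}\int_{|x-y|>|y|/2}\frac{|x|^{\tau_+}}{|x-y|^{N+2s}}\,dx\\
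&\le C\rho(y)+Cr^{2s}|y|^{\tau_+-2s}\le C\rho(y).
\end{align*}
Integration against $|\sigma|$ proves \eqref{claim1}.

For \eqref{claim2}, set $U:=I*|\sigma|$ and $U_R:=(\mathbf 1_{B_R}I)*|\sigma|$ for $R>0$. Then
\[
\|U_R\|_{L^1(\R^N)}=CMR^{2s},\qquad U\le U_R+\kappa MR^{2s-N}.
\]
Choosing $R$ with $\kappa MR^{2s-N}=t/2$ and applying Chebyshev's inequality to $U_R$ gives the classical bound $|\{U>t\}|\le C(M/t)^p$. All the functions $W^r$ vanish outside the compact set $Q:=\supp\sigma+\overline{B_{r_0}}\subset\Omega^*$. As in \cite{BB}, the weak bound makes the nonlinear term integrable: by Tonelli's theorem,
\begin{align*}
\int_Q\bar g(\lambda U)\,dx&\le\bar g(1)|Q|+C(\lambda M)^p\int_1^\infty t^{-p}\,d\bar g(t)\\
&\le\bar g(1)|Q|+C(\lambda M)^p\,p\,\Lambda_{g,p}<\infty .
\end{align*}
Also $U\in L^1(Q)$, and the weights $\rho$ and $|x|^{-2s}$ are bounded on $Q$. Since $|W^r|\le U_r\le U$ and $U_r\downarrow0$ a.e.\ as $r\downarrow0$, dominated convergence proves \eqref{claim2}.

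\medskip
\noindent\textbf{Step 2: summation.} Partition $\Omega^*$ into Borel sets $E_k$, $k\ge1$, each with compact closure in $\Omega^*$. Put $\nu_k:=\mathbf 1_{E_k}\nu$, so that $\sum_k\|\nu_k\|=\|\nu\|$. If $\nu_k=0$, let $W_k=f_k=0$. Otherwise apply Step 1 to $\nu_k$ with a radius so small that the resulting functions $W_k,f_k$ satisfy
\[
\int_\Omega\big(|x|^{-2s}|W_k|+\bar g(2^{k+1}|W_k|)\big)\,dm\le\|\nu_k\| .
\]
By \eqref{claim1}, we then have $\|f_k\|_1\le(C+|\mu|)\|\nu_k\|$. Thus $f:=\sum_kf_k$ converges absolutely in $L^1(m)$, and $W:=\sum_kW_k$ converges absolutely in $L^1(\Omega;|x|^{\tau_+-2s})$. The latter space embeds continuously in $L^1(\Omega;|x|^{-b})$ for every $b<2s-\tau_+$. Hence $W\in\YY$, and \eqref{dec} follows by summing the identities for the $\nu_k$.

Finally, since $\sum_k2^{-k}=1$, for a.e.\ $x$ there is an index $k$ with $|W_k(x)|\ge2^{-k}|W(x)|$. Therefore
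\[
\bar g(2|W|)\le\sum_k\bar g(2^{k+1}|W_k|)\qquad\text{a.e.\ in }\Omega,
\]
and \eqref{decest} follows.
\end{proof}

\section{\texorpdfstring{The semilinear problem with measures on $\Omega$}{The semilinear problem with measures on the whole domain}}\label{sec:end}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $W$ and $f$ from Proposition~\ref{prop:dec} if $\nu\ne0$, and $W=f=0$ otherwise. Put $w:=W+\ell\Phi\in\YY$. By \eqref{dec}, identity \eqref{weak} is equivalent to
\[
\int_\Omega(u-w)A\psi\,dx=\int_\Omega(f-g(u))\psi\,dm\qquad\forall\psi\in\XX .
\]
By Proposition~\ref{prop:G}, the weak solutions of \eqref{P} are thus exactly the solutions of \eqref{fix}.

\medskip
\noindent{\sc Uniqueness.} This is the first assertion of Proposition~\ref{prop:L1}.

\medskip
\noindent{\sc Existence.} If $\nu=0$ and $\ell=0$, take $u=0$. Otherwise we check \eqref{adm}. Fix $t\in\R$ and put $Z:=2|\ell\Phi|+2|t|\rho$. Then
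\[
|g(w+t\rho)|\le\bar g(2|W|)+\bar g(Z).
\]
In view of \eqref{decest}, it remains to show that $\bar g(Z)\in L^1(m)$.

\smallskip
\noindent\textit{Case 1: $\ell=0$ and $\nu\ne0$.} By $(\mathbf g_1)$ and \eqref{growth}, $\bar g(Z)$ is at most a multiple of $1+\rho^p$. This function belongs to $L^1(m)$, because $(p+1)\tau_+\ge s-N>-N$.

\smallskip
\noindent\textit{Case 2: $\ell\ne0$.} Let $\Theta(\theta):=\theta$ if $\mu>\mu_0$, and $\Theta(\theta):=\theta\ln\theta$ if $\mu=\mu_0$. By \eqref{Phi} and $\tau_-\le\tau_+$, the function $Z$ is bounded in $\Omega\setminus B_{1/2}$, and $Z\le\Theta(\lambda|x|^{\tau_-})$ in $\Omega^*\cap B_{1/2}$ for some $\lambda\ge1$. Polar coordinates and the substitution $\theta=\lambda|x|^{\tau_-}$ give
\[
\int_{B_{1/2}}\bar g\big(\Theta(\lambda|x|^{\tau_-})\big)\,|x|^{\tau_+}dx\le C\lambda^{p_0}\int_1^\infty\bar g(\Theta(\theta))\,\theta^{-1-p_0}\,d\theta,
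\]
which is finite by $(\mathbf g_2)$.

\medskip
\noindent{\sc The estimate.} Let $\ell=0$, so that $w=W$. Proposition~\ref{prop:L1} and \eqref{decest} give
\[
\|g(u)\|_1\le\|f\|_1+2\|g(W)\|_1\le C\|\nu\| .
\]
Since $u=W+\GG(f-g(u))$, estimates \eqref{decest} and \eqref{Gbound} then give $\|u\|_{L^1(\Omega;|x|^{-b})}\le C_b\|\nu\|$. This proves \eqref{apriori}.
\end{proof}

\end{document}
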